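\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\un}{\underline n}

\begin{document}

\title{A duality proof of the corrector estimate for the Helmholtz equation in a random layer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This note deals with waves scattered by an absorbing layer with fine random inclusions, a model of sea ice. Jing and Pinaud estimated the error left by the first corrector to homogenization, explicitly in the wavenumber and the absorptions, and deduced a Gaussian limit. Their proof uses fourth moments of the medium and a detailed study of the layered Green's function. We give a short proof that needs neither: by reciprocity, the error is a bilinear form in two functions that are linear in the randomness. We recover their estimate as printed in the scaling of the absorptions that they adopt. For general parameters, one term of the printed constant lacks a factor that is present in their computation. We prove the estimate with this factor restored, and show by an example that a correction is necessary.
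\end{abstract}

\section{Introduction}

The question studied here comes from radar measurements of sea ice. The inclusions of brine and air in the ice are much smaller than the wavelength, so that the wave sees, at leading order, a homogeneous layer. An oblique beam is then reflected away from the antenna, and the signal that comes back has to be sought in the corrections to homogenization.

Jing and Pinaud \cite{JP} analyzed these corrections for a scalar model. Their main result \cite[Theorem 3.1]{JP} bounds the difference between the random wavefield and its first-order approximation. It implies that the rescaled homogenization error is asymptotically Gaussian \cite[Theorem 3.2]{JP}. Following \cite{FOP,Bal,BJ}, they iterate the integral equation for the wavefield and estimate the resulting terms with a fourth-moment inequality for mixing fields (see \cite{HPP}). This requires $L^2$ and $L^\infty$ bounds on the difference between the layered and the free Green's functions, which are obtained by treating three ranges of transverse frequencies separately. The Gaussian limit also relies on a tightness estimate in fractional Sobolev spaces. Later works on fluctuations for the Helmholtz equation, such as \cite{GGGM,Pinaud}, address randomness in the principal part, and we know of no other proof of the estimate of \cite{JP}.

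Our proof does not expand the error. If $Q$ is the centered random potential, $u$ and $G$ are the homogenized solution and Green's function, and $\cG_\beta$ is the \emph{random} solution operator, then the error at a point $x$ equals
$$
\big\langle Q\,G(x,\cdot),\ \cG_\beta (Qu)\big\rangle .
$$
We bound the bilinear form of $\cG_\beta$, for each realization, by negative Sobolev norms of its two arguments. This takes the energy identity, Gronwall's lemma and a truncated fundamental solution of the Laplacian. Both arguments are linear in $Q$, so their mean square norms are computed from the covariance alone. The only information needed on $G$ is one $L^2$ bound, which comes out of the same energy estimate. The Gaussian limit then follows by density, with no tightness argument.

Several of these ideas have a history. Negative Sobolev norms were used to measure oscillatory potentials by Golowich and Weinstein \cite{GW}, by Duch\^ene and Weinstein \cite{DW} and, in a random setting, by Drouot \cite{Drouot}. These authors exploit the smallness of the potential as an operator from $H^s$ to $H^{-s}$. Such smallness is not available in an unbounded random layer, and we apply $Q$ to deterministic functions only. Our $H^{-1}$ bound is a close relative of the energy bound on the massive corrector in \cite{BZ}. Bounding an error by the product of a primal and a dual error is the Aubin--Nitsche argument of numerical analysis \cite{Ciarlet}.

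One point in the statement of \cite[Theorem 3.1]{JP} needs care. A factor $\sigma k^2$ that appears in its proof is missing from one term of the printed constant, and the printed estimate is false if no relation between the parameters is imposed. Our bound implies the corrected estimate for all parameters. It also implies the printed one in a range that contains the scaling of the absorptions adopted in \cite{JP}.

The model is recalled in section \ref{secmod}. Section \ref{results} contains the results and their comparison with \cite{JP}, and section \ref{proofs} contains the proofs. A short conclusion follows. The transport model of \cite{JP}, which is derived there at a formal level, is not discussed.

\section{The Mathematical Model}\label{secmod}

Let $d\in\{2,3\}$ and write $x=(x',z)\in\R^{d-1}\times\R$. The ice occupies $S=\{-L<z<0\}$, whose indicator function is $\chi$, and the air occupies $\R^d_+=\{z>0\}$. Given a deterministic source $f\in L^2(\R^d)$, the random and the homogenized wavefields are the $L^2$ solutions of
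$$
\Delta u^\beta+k^2\un_\beta^2u^\beta=f,\qquad \Delta u+k^2\un^2u=f,
$$
where
$$
\un_\beta^2(x)=\un^2(z)+\sigma\chi(x)\,q\Big(\frac x\beta\Big),\qquad
\un^2(z)=\begin{cases}
n_0^2+i\alpha,& z>0,\\
n_e^2+i(\kappa_e+\alpha),& -L<z<0,\\
n_2^2+i(\kappa_2+\alpha),& z<-L.
\end{cases}
$$
The numbers $L,n_0,n_e,n_2>0$ and $\kappa_2\ge0$ are fixed, $\sigma>0$ is the strength of the fluctuations, and $\alpha>0$ is an artificial absorption.

\subsection{Scalings}

In \cite{JP}, the wavenumber $k$ is large, $\alpha$ is small, and $\kappa_e\le1$ (see the proof of Proposition 4.1 there). We assume only that
$$
k\ge1,\qquad 0<\alpha\le1,\qquad 0<\kappa_e\le1,\qquad\beta>0 .
$$
Up to a factor $2\pi$, the size of the inclusions in wavelengths is $\eps:=k\beta$. We set
$$
\ell_\eps=1\quad(d=3),\qquad \ell_\eps=1+|\log\eps|\quad(d=2).
$$

\paragraph{Some notations.} A star denotes complex conjugation. We write $\langle g,h\rangle=\int_{\R^d}gh$, without conjugation, $\|\cdot\|$ for the norm of $L^2(\R^d)$, and $\|g\|_{-s}=\|(1-\Delta)^{-s/2}g\|$. Functions given on a subset of $\R^d$ are extended by zero.

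\subsection{The random field}

The hypotheses on the measurable field $q=q_r+iq_i$ are those of \cite{JP}. Let $\varrho(r)$ be the supremum of the correlation coefficients between square integrable real functions of $q|_{U_1}$ and of $q|_{U_2}$, over all compact sets $U_1,U_2$ at distance at least $r$.
\begin{enumerate}
\item[(A1)] $q$ is stationary, with $\E q(0)=0$ and $\E|q(0)|^2=1$.
\item[(A2)] $|q|\le C_0$ almost surely, for a deterministic constant $C_0$.
\item[(A3)] $\Re\,\un_\beta^2\ge n_m^2>0$ and $\Im\,\un_\beta^2\ge\kappa_m>0$ in $S$.
\item[(A4)] $\int_0^\infty\sqrt{\varrho(r)}f_d(r)\,dr<\infty$, where $f_3(r)=r^2$ and $f_2(r)=r(1+|\log r|)$.
\end{enumerate}
The covariance $R(x)=\E\{q(x)q^*(0)\}$ satisfies $|R(x)|\le2\varrho(|x|)$, so it is bounded and integrable. This is the only consequence of (A4) used in the error estimate.

Taking the mean in (A3) gives $\kappa_m\le2$. Moreover, the centered variables $\sigma q_r(0)$ and $\sigma q_i(0)$ are bounded below by $-n_e^2$ and $-2$, so that
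$$
\sigma=\sigma\E|q(0)|^2\le C_0\,\E\big(|\sigma q_r(0)|+|\sigma q_i(0)|\big)\le2C_0(n_e^2+2).
$$
Hence $|\un^2|$ and $|\un_\beta^2|$ are bounded by a constant $\Lambda=\Lambda(n_0,n_e,n_2,\kappa_2,C_0)$. Unless stated otherwise, $C$ depends only on $d$, $L$, $\Lambda$, $C_0$ and $\|R\|_{L^1}$.

\section{Main Results}\label{results}

\subsection{The homogenization and corrector results}

The imaginary parts of $\un^2$ and $\un_\beta^2$ have a positive lower bound. The operators $\Delta+k^2\un^2$ and $\Delta+k^2\un_\beta^2$ and their adjoints are therefore bounded below, and are invertible from $H^2(\R^d)$ to $L^2(\R^d)$. We call the inverses $\cG$ and $\cG_\beta$. Both are symmetric for $\langle\cdot,\cdot\rangle$, which is the reciprocity property. Since $H^2$ embeds in the bounded continuous functions, we have $\cG g(x)=\langle G(x,\cdot),g\rangle$ with $G(x,\cdot)\in L^2(\R^d)$, and $G$ is the homogenized Green's function. The first corrector is
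$$
v^\beta=-\sigma k^2\,\cG\big(\chi\,q(\cdot/\beta)\,u\big).
$$

\begin{theorem}\label{thm:main}
Assume (A1)--(A4). For every bounded measurable set $K\subset\R^d_+$,
\begin{equation}\label{main}
\E\|u^\beta-u-v^\beta\|_{L^2(K)}\le C|K|^{1/2}\sigma^2k^{d/2}\kappa_e^{-1}\big(\eps^2\ell_\eps+\eps^d\kappa_m^{-1}\big)\|u\|_{L^2(S)},
\end{equation}
where $\eps=k\beta$ and $C$ does not depend on $\beta$, $\alpha$, $k$, $\kappa_m$, $\kappa_e$, $\sigma$, $K$ or $f$.
\end{theorem}

To describe the limiting distribution, let $\mathbf q=(q_r,q_i)^T$ and $M=\int_{\R^d}\E\{\mathbf q(x)\mathbf q(0)^T\}dx$. Let $\mathbf W$ be a column of two independent standard multiparameter Wiener processes, and set $W=(1,\ i)\,M^{1/2}\mathbf W$.

\begin{theorem}\label{thm:clt}
Under the same hypotheses, as $\beta\to0$ with the other parameters fixed,
$$
\frac{u^\beta-u}{\beta^{d/2}}\longrightarrow-\sigma k^2\int_SG(\cdot,y)u(y)\,dW_y\qquad\text{in distribution in }L^2(K).
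$$
\end{theorem}

Theorem \ref{thm:clt} is \cite[Theorem 3.2]{JP}. We next deduce \cite[Theorem 3.1]{JP} from \eqref{main}.

\subsection{Comparison of the constants}

For $t>0$, let $\Gamma(t)=\kappa_e^{-1}\big(1+t\,\kappa_e^{-1}(1+\sigma\kappa_m^{-1})\big)$, and consider the estimate
\begin{equation}\label{JPest}
\E\|u^\beta-u-v^\beta\|_{L^2(K)}\le C_K\,\sigma^2k^{d/2}\kappa_e^{-1}\big(k^2\ell_\eps+\beta^{d-2}k^d\,\Gamma(t)\big)\beta^2\|u\|_{L^2(S)},
\end{equation}
with $C_K$ independent of $\beta,\alpha,k,\kappa_m,\kappa_e$ and $f$. The statement printed in \cite{JP} is \eqref{JPest} with $t=k^{-2}$. The argument given there leads to $t=\sigma$. Indeed, the bound on the last term of the expansion in \cite[section 4.2]{JP} begins with a factor $k_\sigma^2=\sigma k^2$, which is then left out of the constant $C^{(4)}_{k,\sigma,\kappa}$.

\begin{corollary}\label{cor}
Assume (A1)--(A4), and let $A\ge1$.
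\begin{enumerate}
\item[(i)] Estimate \eqref{JPest} holds with $t=\sigma$ and $C_K=C|K|^{1/2}$.
\item[(ii)] If $\kappa_e\le A\kappa_m$, or if $(k\kappa_e)^2\le A\sigma$, it holds with $t=k^{-2}$ and $C_K=CA|K|^{1/2}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Estimate \eqref{JPest} is \eqref{main} with $\Gamma(t)$ in place of $\kappa_m^{-1}$. If $2C_0\sigma\le\kappa_e$, then (A3), and hence \eqref{main}, holds with $\kappa_e/2$ in place of $\kappa_m$, and $2\kappa_e^{-1}\le2\Gamma(\sigma)$. Otherwise $\kappa_m^{-1}\le4C_0^2\sigma^2\kappa_e^{-2}\kappa_m^{-1}\le4C_0^2\,\Gamma(\sigma)$. This proves (i). Part (ii) follows from
$\kappa_m^{-1}\le\min\{\kappa_e/\kappa_m,\,(k\kappa_e)^2/\sigma\}\,\Gamma(k^{-2})$.
\end{proof}

Jing and Pinaud take $\kappa_e\sim\kappa_m\sim k^{-1}$, so that the wave can cross the layer. Part (ii) covers this scaling, and so justifies the conditions of validity that they draw from the printed constant. Some restriction in (ii) is unavoidable.

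\begin{proposition}\label{prop:ex}
For $d=2$ and $d=3$, there are a set $K$ and a field $\sigma q$ satisfying (A1)--(A4) for which \eqref{JPest} with $t=k^{-2}$ fails for every choice of $C_K$.
\end{proposition}

The example has $\beta\to0$ but $k\beta\to\infty$. If one imposes $k\beta\le1$ and drops both conditions in (ii), we obtain \eqref{main} and (i), but we neither prove nor disprove the version with $t=k^{-2}$. The argument of \cite{JP} does not give it either. Proposition \ref{prop:ex} is not used in the proofs of the theorems.

\section{Proofs of the homogenization and corrector results}\label{proofs}

Except in section \ref{secasymp}, we take $kx$ as the space variable and keep the same names for all functions. The wavenumber becomes $1$, the layer becomes $S=\{-kL<z<0\}$, and
$$
\un_\beta^2=\un^2+Q,\qquad Q=\sigma\chi\,q(\cdot/\eps),\qquad v^\beta=-\cG Qu .
$$
The set $K$ becomes $kK$, of measure $k^d|K|$. The two $L^2$ norms in \eqref{main} are multiplied by the same factor.

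\subsection{The solution operators of the Helmholtz equation}

All the deterministic information that we need is in the next statement, which is proved in section \ref{secpropG}.

\begin{proposition}\label{propG}
Almost surely, for all $g,h\in L^2(S)$,
\begin{equation}\label{bil}
|\langle h,\cG_\beta g\rangle|\le C\|h\|_{-1}\|g\|_{-1}+C\kappa_m^{-1}\|h\|_{-2}\|g\|_{-2}.
\end{equation}
Moreover,
\begin{equation}\label{green}
\sup_{x\in\R^d_+}\|G(x,\cdot)\|_{L^2(S)}\le C\kappa_e^{-1}.
\end{equation}
\end{proposition}

\subsection{Error estimates}

The randomness enters through two variances, computed in section \ref{secvar}.

\begin{lemma}\label{lemvar}
Let $b_1=\eps^2\ell_\eps$ and $b_2=\eps^d$. For every deterministic $h\in L^2(S)$,
$$
\E\|Qh\|_{-s}^2\le C\sigma^2b_s\|h\|_{L^2(S)}^2,\qquad s=1,2 .
$$
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Subtracting the equations for $u^\beta$ and $u$ gives both $u^\beta-u=-\cG Qu^\beta$ and $u^\beta-u=-\cG_\beta Qu$. Therefore
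$$
r:=u^\beta-u-v^\beta=-\cG Q(u^\beta-u)=\cG Q\,\cG_\beta Qu,
$$
that is, $r(x)=\langle QG(x,\cdot),\cG_\beta Qu\rangle$. By \eqref{bil},
$$
|r(x)|\le C\sum_{s=1}^2\kappa_m^{1-s}\,\|QG(x,\cdot)\|_{-s}\,\|Qu\|_{-s}.
$$
We take the $L^2(kK)$ norm and apply the Cauchy--Schwarz inequality to the expectation. Since $G$ and $u$ are deterministic, Lemma \ref{lemvar} and \eqref{green} then give
\begin{align*}
\E\|r\|_{L^2(kK)}&\le C\sum_{s=1}^2\kappa_m^{1-s}\Big(\int_{kK}\E\|QG(x,\cdot)\|_{-s}^2\,dx\Big)^{1/2}\big(\E\|Qu\|_{-s}^2\big)^{1/2}\\
&\le C\,|kK|^{1/2}\,\sigma^2\kappa_e^{-1}\big(b_1+\kappa_m^{-1}b_2\big)\|u\|_{L^2(S)} .
\end{align*}
This is \eqref{main}.
\end{proof}

\subsection{Proof of Lemma \ref{lemvar}}\label{secvar}

Let $B_s\ge0$ be the convolution kernel of $(1-\Delta)^{-s}$. Using $2|h(x)h(y)|\le|h(x)|^2+|h(y)|^2$, we find
\begin{align*}
\E\|Qh\|_{-s}^2&=\sigma^2\iint B_s(x-y)R\Big(\frac{x-y}\eps\Big)h(x)h^*(y)\,dx\,dy\\
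&\le\sigma^2\|h\|_{L^2(S)}^2\;\eps^d\int B_s(\eps y)|R(y)|\,dy .
\end{align*}
The kernel $B_2$ is bounded, because $(1+|\xi|^2)^{-2}$ is integrable for $d\le3$. The kernel $B_1$ is the Yukawa potential, so $B_1(\eps y)\le C/(\eps|y|)$ if $d=3$, and $B_1(\eps y)\le C(\ell_\eps+\log_+|y|^{-1})$ if $d=2$. As $R$ is bounded and integrable, the lemma follows.\qed

\subsection{Asymptotics of the corrector}\label{secasymp}

We prove Theorem \ref{thm:clt}, in the original variables. By Theorem \ref{thm:main}, it is enough to find the limit of $\beta^{-d/2}v^\beta$.

\paragraph{Reduction to a scalar integral.} Let $\cH=L^2(K)$. For $F\in(L^1\cap L^2)(\R^d;\cH)$, set
$$
I_\beta(F)=\beta^{-d/2}\int q(y/\beta)F(y)\,dy,\qquad I(F)=\int F(y)\,dW_y .
$$
Then $\beta^{-d/2}v^\beta=I_\beta(F)$ with $F(y)=-\sigma k^2G(\cdot,y)\chi(y)u(y)$. This $F$ is admissible, because $G\in L^2(K\times S)$ by \eqref{green} and $u\in H^2\subset L^2\cap L^\infty$. Expanding the squares gives
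\begin{equation}\label{iso}
\E\|I_\beta(F)\|_\cH^2\le\|R\|_{L^1}\|F\|^2_{L^2(\R^d;\cH)},\qquad
\E\|I(F)\|_\cH^2=\operatorname{tr}(M)\|F\|^2_{L^2(\R^d;\cH)}.
\end{equation}
Convergence in distribution can be tested on bounded Lipschitz functions. By \eqref{iso}, it thus suffices to prove that $I_\beta(F)\to I(F)$ in distribution for $F$ in a dense subset of $L^2(\R^d;\cH)$. We take the finite sums $\sum_j\varphi_je_j$, with $\varphi_j\in C_c(\R^d;\R)$ and $e_j\in\cH$. For these, the Cram\'er--Wold theorem reduces the claim to
\begin{equation}\label{scalar}
X_\beta:=\beta^{-d/2}\int a(y)\cdot\mathbf q(y/\beta)\,dy\longrightarrow\mathcal N(0,\tau^2),\qquad\tau^2=\int a\cdot Ma,
\end{equation}
for $a\in C_c(\R^d;\R^2)$.

\paragraph{The scalar limit.} Limits of the form \eqref{scalar} are classical \cite{Bal}, and are quoted in \cite{JP}. For completeness, here is a proof by Bernstein's method of blocks \cite{Bernstein}.

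Dominated convergence gives $\E X_\beta^2\to\tau^2$. Tile $\R^d$ by cubes of side $\beta^{3/5}$, of which $J=O(\beta^{-3d/5})$ meet the support of $a$. Shrink each of these to the closed concentric cube of side $\beta^{3/5}-\beta^{2/3}$, and let $Y_1,\dots,Y_J$ be the contributions of the shrunken cubes to $X_\beta$. The discarded part of the support has measure $O(\beta^{1/15})$, so $\E(X_\beta-\sum_jY_j)^2\to0$, as in \eqref{iso}.

The $Y_j$ depend on the values of $q$ in compact sets at mutual distance at least $\beta^{-1/3}$. Since $\varrho$ is nonincreasing, (A4) gives $\varrho(r)=O(r^{-2d})$, and so $\gamma_\beta:=J\varrho(\beta^{-1/3})=O(\beta^{d/15})$. By the definition of $\varrho$,
$$
\Big|\E\Big(\sum_jY_j\Big)^2-\sum_j\E Y_j^2\Big|\le\gamma_\beta\sum_j\E Y_j^2,\qquad
\Big|\E\prod_je^{itY_j}-\prod_j\E e^{itY_j}\Big|\le4\gamma_\beta,
$$
where the second bound is obtained by separating one factor at a time. Hence $\sum_j\E Y_j^2\to\tau^2$, and the $Y_j$ may be replaced by independent copies. They are centered and bounded by $O(\beta^{d/10})$, so Lindeberg's theorem yields \eqref{scalar}.\qed

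\subsection{Proof of Proposition \ref{propG}}\label{secpropG}

Let $S'=\{-kL-1<z<1\}$ be the unit neighborhood of $S$.

\paragraph{An energy estimate.} We first show that, for all $w\in H^2(\R^d)$,
\begin{equation}\label{obs}
\|w\|_{L^2(S')}\le C\big(\|w\|_{L^2(S)}+\|(\Delta+\un^2)w\|\big).
\end{equation}
Let $y(z)$ and $F(z)$ be the Fourier transforms in $x'$, at frequency $\xi$, of $w$ and $(\Delta+\un^2)w$. Then
$$
y''+(\un^2-|\xi|^2)y=F\quad\text{on }\R .
$$
If $|\xi|^2\ge\Lambda+1$, we multiply by $y^*$, integrate and take the real part to get $\|y\|_{L^2(\R)}\le\|F\|_{L^2(\R)}$. Otherwise $|y''|\le(2\Lambda+1)|y|+|F|$. The Sobolev inequality on the fixed interval $(-L,0)\subset(-kL,0)$ then gives
$$
|y(0)|+|y'(0)|\le C\big(\|y\|_{L^2(-L,0)}+\|y''\|_{L^2(-L,0)}\big)\le C\big(\|y\|_{L^2(-kL,0)}+\|F\|_{L^2(\R)}\big).
$$
By Gronwall's lemma, the same bound holds for $|y|$ on $(0,1)$, and likewise on $(-kL-1,-kL)$. Squaring and integrating in $\xi$ proves \eqref{obs}.

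Now let $g\in L^2(S')$ and $w=\cG_\beta g$. Since $(\Delta+\un^2)w=g-Qw$, with $Q$ bounded and supported in $S$, \eqref{obs} gives $\|w\|_{L^2(S')}\le C(\|w\|_{L^2(S)}+\|g\|)$. On the other hand, testing the equation against $w^*$ gives
$$
\kappa_m\|w\|_{L^2(S)}^2\le\int\Im(\un_\beta^2)|w|^2=\Im\int gw^*\le\|g\|\,\|w\|_{L^2(S')}.
$$
Thus $\|w\|_{L^2(S')}^2\le C\kappa_m^{-1}\|g\|\,\|w\|_{L^2(S')}+C\|g\|^2$. The same argument applies to $\cG$, with $Q=0$ and $\kappa_e$ in place of $\kappa_m$. As $\kappa_m,\kappa_e\le2$, we conclude that
\begin{equation}\label{energy}
\|\cG_\beta g\|_{L^2(S')}\le C\kappa_m^{-1}\|g\|,\qquad\|\cG g\|_{L^2(S')}\le C\kappa_e^{-1}\|g\|,\qquad g\in L^2(S').
\end{equation}

\paragraph{Proof of \eqref{bil}.} Let $\Phi$ be the fundamental solution of $\Delta$, multiplied by a smooth cutoff that equals one near the origin and is supported in the unit ball. Then $\Phi\in L^1$ and $\Delta\Phi=\delta_0+\Psi$, with $\Psi$ smooth and supported in the unit ball. In particular,
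\begin{equation}\label{symbol}
|\widehat\Phi(\xi)|+|\widehat\Psi(\xi)|\le C(1+|\xi|^2)^{-1},\qquad\xi\in\R^d .
\end{equation}
For $g\in L^2(S)$, set $Tg=\Psi*g+\un_\beta^2\,(\Phi*g)$. This function vanishes outside $S'$, and \eqref{symbol} gives $\|\Phi*g\|+\|Tg\|\le C\|g\|_{-2}$. Since $(\Delta+\un_\beta^2)(\Phi*g)=g+Tg$, we have
$$
\cG_\beta g=\Phi*g-\cG_\beta Tg .
$$
We use this identity for $g$, then the symmetry of $\cG_\beta$, then the identity for $h$:
$$
\langle h,\cG_\beta g\rangle=\langle h,\Phi*g\rangle-\langle\Phi*h,Tg\rangle+\langle\cG_\beta Th,Tg\rangle .
$$
By \eqref{symbol}, the first term is bounded by $C\|h\|_{-1}\|g\|_{-1}$ and the second by $C\|h\|_{-2}\|g\|_{-2}$. By \eqref{energy}, the third is bounded by $C\kappa_m^{-1}\|h\|_{-2}\|g\|_{-2}$. This proves \eqref{bil}.

\paragraph{Proof of \eqref{green}.} Let $g\in L^2(S)$ and $w=\cG g$. For $z>0$, the Fourier transform of $w$ in $x'$ is a square integrable solution of $y''+(n_0^2+i\alpha-|\xi|^2)y=0$, hence a multiple of the decaying exponential. So $\|w(\cdot,z)\|_{L^2(\R^{d-1})}$ is nonincreasing for $z>0$. If $B$ is the unit ball centered at $x\in\R^d_+$, it follows that $\|w\|_{L^2(B)}^2\le3\|w\|_{L^2(S')}^2$. Finally,
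$$
w=\Phi*\Delta w-\Psi*w=\Phi*(g-\un^2w)-\Psi*w,
$$
and $\Phi\in L^2$ because $d\le3$. With \eqref{energy}, we obtain
$$
|\langle G(x,\cdot),g\rangle|=|w(x)|\le C\big(\|g\|+\|w\|_{L^2(B)}\big)\le C\kappa_e^{-1}\|g\|,
$$
which is \eqref{green}. The proofs of Theorems \ref{thm:main} and \ref{thm:clt} are now complete.\qed

\subsection{Proof of Proposition \ref{prop:ex}}

We place a transparent ball just below the surface and excite one of its whispering gallery modes. Such modes are a well-known cause of large resolvent norms \cite{PV,MS}. In this section, $c,C>0$ may depend on the field, which is fixed.

\paragraph{The medium.} Let $n_0=1$, and let $N(\rho)=16$ for $\rho<1$ and $N(\rho)=1$ for $\rho\ge1$. From a Poisson process of unit intensity, keep the points that have no other point within distance $4$. Set $U(x)=N(|x-p|)$ if $|x-p|<2$ for a kept point $p$, and $U(x)=1+i$ otherwise. Define $n_e^2+i\kappa_e=\E U$ and $\sigma q=U-\E U$. This field is stationary and bounded, and has a finite range of dependence. Thus (A1)--(A4) hold with $\kappa_m=\alpha$. We take $K=\{|x'|<1,\ 0<z<1\}$.

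\paragraph{A quasimode.} For a large integer $m$, let $\mu^2=m(m+d-2)+(d-1)(d-3)/4$. We choose $\eps^2$ to be the lowest eigenvalue of
$$
-y''+\mu^2\rho^{-2}y=\eps^2Ny\quad\text{on }(0,2),\qquad y(0)=y(2)=0,
$$
and $y>0$ to be the eigenfunction with $y(1)=1$. With $\rho=|x|$, the function
$$
\phi(x)=\rho^{-(d-1)/2}\,y(\rho)\,\big((x_1+iz)/\rho\big)^m
$$
solves $\Delta\phi+\eps^2N\phi=0$ in $\{|x|<2\}$. Since $\rho^2N\le16$, the Rayleigh quotient gives $\eps\ge\mu/4$. A fixed test function supported in $(0.9,1)$ gives $\eps\le\mu/3$ for large $m$. Hence $\eps^2y\le y''\le\mu^2y$ on $(1,2)$, and the maximum principle yields
\begin{equation}\label{comp}
\frac{\sinh(\mu(2-\rho))}{\sinh\mu}\le y(\rho)\le e^{-\eps(\rho-1)},\qquad1\le\rho\le2 .
\end{equation}
In particular $-2\mu\le y'(1)<0$, and $y$ attains its maximum at some $\rho_0\in(0,1)$. As $y''/y$ decreases on $(0,1)$ and is nonpositive at $\rho_0$, the function $y$ is concave on $(\rho_0,1)$. So $\max y\le1+2\mu$ and $\|\phi\|\le C\eps$. By \eqref{comp}, we also have $|\phi|\ge c$ on $\{|x'|<\eps^{-1},\ 1<z<1+\eps^{-1}\}$. By \eqref{comp} and convexity, $|y|+|y'|\le Ce^{-\eps/4}$ on $(3/2,2)$.

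Let $\zeta$ be a smooth radial cutoff, equal to one for $|x|\le3/2$ and supported in $\{|x|<2\}$. Let $x_0=(0,-\eps)$, and let $\psi$ be the function $(\zeta\phi)((x-x_0)/\eps)$ normalized by $\|\psi\|=1$. For large $m$, the above bounds give
\begin{equation}\label{quasi}
\big\|\big(\Delta+N(|x-x_0|/\eps)\big)\psi\big\|\le e^{-c\eps},\qquad\|\psi\|_{L^2(K)}\ge c\,\eps^{-1-d/2}\ge\eps^{-3}.
\end{equation}
The first inequality also implies $\|\nabla\psi\|\le C$.

\paragraph{The two sides of \eqref{JPest}.} Take $k=\eps^{50}$, $\beta=\eps/k$ and $\alpha=\kappa_m=k^{-2}$, and let $\psi$ be the source in the rescaled variables. Both sides of \eqref{JPest} are continuous in $f\in L^2$, so requiring a smooth source would change nothing.

Split $\psi$ into its parts in $S$ and in $\R^d_+$. By \eqref{energy} for the first part, and by \eqref{green} and reciprocity for the second,
$$
\|u\|_{L^2(S)}\le C(1+\|\psi\|_{L^1})\le C\eps^{3/2}.
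$$
Since $\Gamma(k^{-2})\le C$, the right-hand side of \eqref{JPest} is at most $CC_Kk^{3/2}\eps^{9/2}$. By \eqref{obs} and \eqref{energy}, we also have $\|u+v^\beta\|_{L^2(K)}\le C\eps^{3/2}$.

With probability at least $c\,\eps^{-5d}$, there is a kept point $p$ such that $s=\eps p-x_0$ has length less than $\eps^{-4}$ and a negative last coordinate. On this event, $\un_\beta^2=N(|x-\eps p|/\eps)+i\alpha$ in the whole ball $\{|x-\eps p|<2\eps\}$, including its part in the air. Set $\psi_s=\psi(\cdot-s)$. Then $\|\psi_s-\psi\|\le C\eps^{-4}$, and $\|(\Delta+\un_\beta^2)\psi_s-i\alpha\psi_s\|\le e^{-c\eps}$ by \eqref{quasi}. Because $\Im\,\un_\beta^2\ge\alpha$ everywhere, the norm of $\cG_\beta$ on $L^2$ is at most $\alpha^{-1}$. Therefore $u^\beta=\cG_\beta\psi$ satisfies
$$
\|i\alpha u^\beta-\psi\|\le2\|\psi_s-\psi\|+\alpha^{-1}e^{-c\eps}\le C\eps^{-4},
$$
and \eqref{quasi} gives $\|u^\beta\|_{L^2(K)}\ge\frac12k^2\eps^{-3}$ for large $m$. As $K\subset kK$, the left-hand side of \eqref{JPest} is at least $c\,k^2\eps^{-18}$. So \eqref{JPest} would force $C_K\ge c\,k^{1/2}\eps^{-45/2}=c\,\eps^{5/2}$, which tends to infinity with $m$.\qed

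\section{Conclusion}

Written as a bilinear form, the error left by the first corrector is controlled by one energy estimate and two variances. The resulting bound requires only a bounded stationary medium with absorption and an integrable covariance. Mixing is needed for the Gaussian limit alone, and no ordering of the refractive indices is used.

The smallest absorption $\kappa_m$ enters \eqref{main} because \eqref{energy} has to hold for every realization, including those that trap waves. Such realizations should be rare when the inclusions are much smaller than the wavelength. It remains open how far $\kappa_m$ can then be replaced by the mean absorption $\kappa_e$.

\end{document}
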